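\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NP}{\mathsf{NP}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{untangling}{Untangling Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\title{On the complexity of string graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A string graph on a surface is the intersection graph of a family of simple arcs in that surface. In the plane, singly exponentially many intersections suffice to represent a string graph, and recognition is $\NP$-complete. On other surfaces the known bound was doubly exponential. We show that a string graph with $m$ edges on any closed surface, orientable or not, has a representation with $2^{O(m^3\log m)}$ intersection points. We deduce that recognizing string graphs is $\NP$-complete on every closed surface, and that the problem stays in $\NP$ when the surface is part of the input. The proof uses the bound on nested chains of subsurfaces, due to Bering, Conant, and Gaster, to limit the number of essential stages in a surgery procedure on arcs.
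\end{abstract}

\maketitle

\section{Statement of results}
\label{intro}

Let $S$ be a closed connected surface, orientable or not. A \emph{string} is a simple compact arc in $S$. A finite graph is a \emph{string graph on $S$} if its vertices can be represented by strings so that two strings meet exactly when the corresponding vertices are adjacent. This paper is about the following question.

\begin{question}
\label{motivation}
How many intersection points are needed to represent a string graph on $S$? Is the recognition of string graphs on $S$ in $\NP$?
\end{question}

For the sphere, or equivalently the plane, the answers are known. Kratochv\'il showed that recognition is $\NP$-hard \cite{kra}, and Kratochv\'il and Matou\v{s}ek found graphs that need exponentially many intersections \cite{km}. Singly exponential upper bounds were proved by Pach and T\'oth \cite{pt} and by Schaefer and \v{S}tefankovi\v{c} \cite{ss}. Schaefer, Sedgwick, and \v{S}tefankovi\v{c} then placed the problem in $\NP$ \cite{sss1}.

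Both upper bounds depend on planarity. One reflects part of the drawing into a disk, and the other relies on spirals and folds, which can be absent on the torus \cite{sss2}. In higher genus, the problem was shown to be decidable in \cite{sss1} by a translation into equations over trace monoids, and that route gives a doubly exponential bound. To our knowledge, the existence of a singly exponential bound and membership in $\NP$ have been open since then, even for the torus.

As usual, it is best to work with a more general problem. An \emph{abstract topological graph} is a pair $(G,R)$, where $G$ is a finite simple graph and $R$ is a set of pairs of edges. A \emph{weak realization} of $(G,R)$ on $S$ is a drawing of $G$ on $S$ in which the interiors of two edges meet only if the pair belongs to $R$. Edges are drawn as simple arcs whose interiors avoid the vertices. Here is our main result.

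\begin{thm}
\label{main thm}
There is an absolute constant $C$ with the following property. If an abstract topological graph with $m\ge2$ edges has a weak realization on $S$, then it has one with at most $2^{Cm^3\log m}$ crossings.
\end{thm}

Note that the bound does not depend on $S$. A standard reduction \cite{kra} transfers it to strings.

\begin{cor}
\label{string cor}
A string graph on $S$ with $m\ge2$ edges has a representation on $S$ with $2^{O(m^3\log m)}$ intersection points.
\end{cor}

\begin{proof}
Let $G^*$ be obtained from $G$ by subdividing every edge once. Its edges are the pairs $(v,e)$ with $v\in e$. Let $R$ allow $(u,e)$ and $(v,f)$ to cross when $u$ and $v$ are equal or adjacent in $G$.

Given strings for $G$, thicken them to connected open sets $O_v$ with the same intersection pattern. Place $v$ in $O_v$, place the subdivision vertex of $uv$ in $O_u\cap O_v$, and draw $(v,e)$ in $O_v$. This is a weak realization of $(G^*,R)$.

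Conversely, take a weak realization with $c$ crossings. The union of the edges at $v$ contains a tree through all subdivision vertices adjacent to $v$. Let the string of $v$ run around the boundary of a thin neighborhood of this tree, and make the strings of $u$ and $v$ cross near the subdivision vertex of $uv$. These strings represent $G$ and have $O(c+m)$ intersection points. Now apply Theorem \ref{main thm}.
\end{proof}

The next result answers the second part of Question \ref{motivation}, and is proved in \S\ref{complexity}. As an input, a surface is specified by its Euler characteristic and its orientability.

\begin{thm}
\label{np thm}
Deciding whether a given abstract topological graph has a weak realization on a given surface is in $\NP$, and so is deciding whether a given graph is a string graph on a given surface. Both problems are $\NP$-complete for every fixed surface.
\end{thm}

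Other drawing problems are special cases of weak realizability.

\begin{cor}
The following problems are in $\NP$, with $S$ part of the input.
\begin{enumerate}
\item Given $G$ and $k$, can $G$ be drawn on $S$ with at most $k$ crossing pairs of edges?
\item Given $G_1,\ldots,G_k$ on a common vertex set, can their union be drawn on $S$ so that each $G_i$ is embedded?
\end{enumerate}
\end{cor}

\begin{proof}
For (1), guess the set $R$ of crossing pairs. For (2), let $R$ consist of the pairs of edges that lie in no common $G_i$.
\end{proof}

We obtain Theorem \ref{main thm} from a statement about essential simple arcs between the punctures of a surface. Two such arcs are \emph{compatible} if they are disjoint or equal, up to isotopy. See \S\ref{notation} for our conventions.

\begin{thm}
\label{arc thm}
Let $T$ be an ideal triangulation, with $n$ edges, of a punctured hyperbolic surface, and let $a_1,\ldots,a_m$ be arcs. There are arcs $a_1',\ldots,a_m'$ such that
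\begin{enumerate}
\item $a_b'$ has the same endpoints as $a_b$,
\item $a_b'$ and $a_c'$ are compatible whenever $a_b$ and $a_c$ are, and
\item $a_b'$ crosses $T$ at most $2^{O(m^2n\log(mn))}$ times.
\end{enumerate}
\end{thm}

The idea behind the proof comes from Bering, Conant, and Gaster \cite{bcg}. They showed that a strictly nested chain of subsurfaces of a surface of genus $g$ with $p$ punctures has length at most $6g-6+2p$, and used this to exclude large half-graphs from the curve graph. We use the same bound to count the stages of a procedure.

Following Hatcher \cite{hatcher}, surger all of the arcs along $T$, one crossing at a time. At each moment $a_b$ has been replaced by a system of arcs, and the subsurface filled by this system can only grow. There may be arbitrarily many steps, but by the chain bound only $O(mn)$ of them change any of the $m$ subsurfaces. We bypass each stretch of the remaining steps using homeomorphisms supported in these subsurfaces, at a cost that does not depend on the length of the stretch. The main difficulty is that different arcs need different homeomorphisms, and these must agree wherever the arcs have to avoid each other. This is resolved in \S\ref{untangle}, with the help of a theorem of Matou\v{s}ek, Sedgwick, Tancer, and Wagner \cite{mstw}.

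Moving part of a configuration by a mapping class supported on a subsurface is also the mechanism behind the algorithm of Aougab, Biringer, and Gaster for finite subgraphs of the curve graph \cite{abg}. Their argument uses the Masur--Minsky machinery, whose constants depend on the surface. Here every vertex of the graph is a puncture, so the dependence on the surface is the heart of the matter.

Exponentially many crossings are needed on every surface (Remark \ref{lower bound}), but we have not determined the exponent. In the plane the bound $m2^m$ of \cite{ss} is better than ours.

\begin{question}
Does Theorem \ref{main thm} hold with the bound $2^{O(m)}$?
\end{question}

\section{Notation and conventions}
\label{notation}

All implied constants are absolute. The \emph{Euler genus} of $S$ is $2-\chi(S)$.

Fix a nonempty finite set $P\subset S$ of \emph{punctures} such that $X=S\setminus P$ has negative Euler characteristic. Give $X$ a complete hyperbolic metric of finite area, with universal cover $\HH$, and put
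\[
n=-3\chi(X)\ge3.
\]
An ideal triangulation of $X$ has $n$ edges, and $|P|\le n$. Since a pants decomposition has $n/3$ pairs of pants, $X$ contains at most $n$ pairwise disjoint simple closed geodesics.

From now on an \emph{arc} is a simple complete geodesic in $X$ with both ends at punctures. Two distinct arcs cross finitely many times. We use the following standard facts, which hold because crossing in $\HH$ is determined by endpoints (see \cite[\S1.2]{fm} for background). A properly embedded line in $X$ that cannot be homotoped into a cusp is properly homotopic to a unique arc, its \emph{straightening}. Disjoint lines have disjoint or equal straightenings. The straightening crosses a given arc or closed geodesic at most as many times as the line meets it. For a homeomorphism $h$ of $X$, we write $h_*\alpha$ for the straightening of $h(\alpha)$.

An \emph{arc system} is a nonempty set of pairwise disjoint arcs. It has at most $n$ members, and we use the same letter for their union. We write $V(B)\subset P$ for the set of endpoints of $B$, and $i(\alpha,B)$ for the number of transverse crossings of $\alpha$ with $B$. Two arc systems are \emph{compatible} if their union is an arc system. Given a graph $H$ on $\{1,\ldots,m\}$, a family $B_1,\ldots,B_m$ of arc systems is \emph{$H$-compatible} if $B_b$ and $B_c$ are compatible for every edge $bc$ of $H$.

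The lifts of the arcs of $B$ are the edges of a graph $\widetilde B$ whose vertices are the parabolic points of $\partial\HH$. For an arc $\alpha$, let $|\alpha|_B$ be the distance in $\widetilde B$ between the endpoints of a lift of $\alpha$. This may be infinite. For an arc system $A$ put $|A|_B=\max_{\alpha\in A}|\alpha|_B$. Directly from the definition,
\begin{equation}
\label{submult}
|A|_{B'}\le |A|_B\,|B|_{B'}
\qquad\text{and}\qquad
|h_*A|_{h_*B}=|A|_B .
\end{equation}

\begin{lemma}
\label{length lemma}
If $T$ is an ideal triangulation and $\alpha$ is an arc, then $i(\alpha,T)\le 2n|\alpha|_T$.
\end{lemma}

\begin{proof}
Let $\tilde\alpha$ be a lift of $\alpha$, and join its endpoints by a shortest path in $\widetilde T$. An edge of $\widetilde T$ that crosses $\tilde\alpha$ separates these endpoints, so it ends at an interior vertex $z$ of the path. Put $z=\infty$ in the upper half-plane, with stabilizer generated by $x\mapsto x+1$. Since $\tilde\alpha$ does not cross its translate, its endpoints differ by at most $1$. It therefore crosses at most $2n$ of the edges at $z$.
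\end{proof}

\section{Nested chains of subsurfaces}
\label{chains}

Let $B$ be an arc system. Each component of $X\setminus B$ is an ideal polygon, a once-punctured ideal polygon, or the union of a core and finitely many crowns (compare \cite[Ch.~4]{cb}). The \emph{core} is a simple closed geodesic or a subsurface bounded by closed geodesics, and it contains every closed geodesic in the component. A \emph{crown} is an open annulus bounded on one side by a closed geodesic, its \emph{closed side}, and on the other by a cyclic chain of arcs of $B$.

\begin{definition}
The \emph{support} $\Sigma(B)$ is the complement in $X$ of all the cores. We write $\partial B$ for the union of the closed sides of the crowns. The \emph{tiles} of $B$ are the components of $\Sigma(B)\setminus B$, that is, the polygons, once-punctured polygons, and crowns.
\end{definition}

Thus $\Sigma(B)$ is the union of the components of $X\setminus\partial B$ that meet $B$. Each tile has at most $2n$ sides in $B$. An arc that enters a crown through its closed side cannot leave through that side, so it either crosses $B$ or stays in the crown forever. Consequently,
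\begin{equation}
\label{twice}
\text{an arc compatible with $B$ crosses $\partial B$ at most twice.}
\end{equation}

\begin{lemma}
\label{support lemma}
Let $A$ and $B$ be arc systems.
\begin{enumerate}
\item If $|A|_B<\infty$, then $V(A)\subset V(B)$ and $\Sigma(A)\subset\Sigma(B)$.
\item If an arc $\alpha\subset\Sigma(B)$ has both endpoints in $V(B)$, then
\[
|\alpha|_B\le 3n\,(i(\alpha,B)+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inclusion is clear. A lift of a geodesic of $\partial B$ does not separate the endpoints of any edge of $\widetilde B$, and it does not end at a parabolic point. Hence it does not separate the endpoints of any edge of $\widetilde A$. So $\partial B$ is disjoint from $A$ and lies in the cores of $X\setminus A$. Each component of $\Sigma(A)$ therefore lies in a single component of $X\setminus\partial B$. That component contains a neighborhood of a puncture in $V(A)\subset V(B)$, so it belongs to $\Sigma(B)$.

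(2) We may assume $\alpha\notin B$. A lift $\tilde\alpha$ passes through $i(\alpha,B)+1$ lifts of tiles, entering and leaving each at an edge or a vertex of $\widetilde B$. In a polygon, the entry and the exit lie on a path of at most $2n$ edges. In the lift of a crown or punctured polygon, the sides form a line in $\widetilde B$ that is periodic under a deck transformation, with period at most $2n$. As $\tilde\alpha$ does not cross its translate, the entry and the exit are at most one period apart, and lie on a path of at most $2n+1$ edges. The union of all these paths is connected and contains both endpoints of $\tilde\alpha$.
\end{proof}

The next lemma is the chain bound of \cite[\S3]{bcg}, in the form we need. Our supports may be nonorientable and may have pairs of pants as components, so we repeat the argument. As in \cite{bcg}, each step either raises a measure of size or uses up a curve of a multicurve.

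\begin{lemma}
\label{chain lemma}
Let $B(0),\ldots,B(N)$ be arc systems with $|B(t)|_{B(t+1)}<\infty$ for all $t<N$. There are at most $3n$ values of $t$ for which
\[
\big(\Sigma(B(t)),V(B(t))\big)\ne\big(\Sigma(B(t+1)),V(B(t+1))\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{support lemma}(1), the sets $\Sigma_t=\Sigma(B(t))$ and $V(B(t))$ increase with $t$. The latter changes at most $n$ times. The area of $\Sigma_t$ is a multiple of $2\pi$ and is at most $2\pi n/3$, so it changes at most $n/3$ times.

Suppose that $\Sigma_t\ne\Sigma_{t+1}$ but the areas agree. Then $\Sigma_{t+1}$ meets a geodesic $\gamma_t$ of $\partial B(t)$. This geodesic borders $\Sigma_t$, so it is not crossed by $\partial B(t+1)$, and hence $\gamma_t\subset\Sigma_{t+1}$. If $s>t$ is another such index, then $\gamma_t\subset\Sigma_s$ while $\gamma_s$ is disjoint from $\Sigma_s$. The geodesics $\gamma_t$ are thus pairwise disjoint, and there are at most $n$ of them.
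\end{proof}

\section{Surgery along a triangulation}
\label{surgery}

We now produce the chains. The construction is Hatcher's flow \cite{hatcher}, applied to all of the arcs with a common clock.

\begin{lemma}
\label{surgery lemma}
Let $T$ be an ideal triangulation and let $a_1,\ldots,a_m$ be arcs. There are arc systems $B_b(t)$, for $1\le b\le m$ and $0\le t\le N$, such that
\begin{enumerate}
\item $B_b(0)=\{a_b\}$ and $B_b(N)\subset T$,
\item $|B_b(t)|_{B_b(t+1)}\le2$ for all $t<N$, and
\item if $a_b$ and $a_c$ are compatible, then so are $B_b(t)$ and $B_c(t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the edges of $T$. Let $p_1,\ldots,p_N$ be the points where some $a_b$ crosses $T$, listed one edge at a time, and along each edge in the direction of its orientation.

Fix $b$, $t$, and a lift of $a_b$. Let $x_1,\ldots,x_r$ be, in order, the crossings of this lift with $\widetilde T$ that project into $\{p_1,\ldots,p_t\}$. Let $z_j$ be the initial endpoint of the edge of $\widetilde T$ through $x_j$, and let $z_0$ and $z_{r+1}$ be the first and last endpoints of the lift. Define $B_b(t)$ to be the set of projections of the geodesics $z_jz_{j+1}$ with $z_j\ne z_{j+1}$. It is nonempty because $z_0\ne z_{r+1}$.

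Passing from $t$ to $t+1$ inserts at most one term in the sequence $(z_j)$, which gives (2). When $t=N$, consecutive terms are vertices of a common triangle, which gives (1).

Suppose that $a_b$ and $a_c$ are compatible, allowing $b=c$. For each of $p_1,\ldots,p_t$ at which $a_b$ or $a_c$ crosses $T$, take the ray along $T$ from the initial puncture of the edge to that point. The union $J$ of these rays contains at most one maximal ray in each edge. By our ordering, $J$ meets $a_b\cup a_c$ only in the chosen points. Collapsing each maximal ray to its puncture gives a map $S\to S$ that is homotopic to the identity relative to $P$ and is injective off $J\cup P$. It carries the components of $(a_b\cup a_c)\setminus J$ to disjoint properly embedded lines, and the line that comes from the $j$th piece of $a_b$ has a lift joining $z_j$ to $z_{j+1}$. So $B_b(t)\cup B_c(t)$ consists of straightenings of disjoint embedded lines. This shows that $B_b(t)$ is an arc system and proves (3).
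\end{proof}

\section{Untangling arc systems with equal supports}
\label{untangle}

The goal of this section is Proposition \ref{untangle prop}, which bypasses a stretch of the surgery in which no support changes. We must first deal with twisting. Two arcs that are both compatible with $B$ can cross each other arbitrarily often by winding around $\partial B$. We therefore trim $\Sigma(B)$ so that this winding happens outside it.

Lift a crown of $B$ to $\HH$. Its closed side lifts to a line $L$, and the crown is the quotient of its lift by a translation along $L$, of length $\ell$ say. Let $\Pi$ be the open half-plane bounded by $L$ that contains the lifted crown. Define $w>0$ by $\sinh w\sinh\ell=1$, and put
\[
\Pi_w=\{x\in\Pi: d(x,L)\le w\}.
\]
Below, the \emph{shadow} of a set is its orthogonal projection to $L$. A line at distance $D>0$ from $L$ has a shadow of length $s$, where $\sinh D\sinh(s/2)=1$ \cite[Theorem 2.3.1]{buser}.

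\begin{lemma}
\label{rim lemma}
Let $\tau$ be a lift of an arc or of a simple closed geodesic, and suppose that $\tau$ meets $\Pi$. Then $\tau\cap(\Pi\setminus\Pi_w)$ has a shadow of length at most $\ell$. If $\tau$ meets $\Pi_w$, then it crosses $L$.
\end{lemma}

\begin{proof}
By discreteness, $\tau$ and $L$ have no common endpoint. Suppose that $\tau$ does not cross $L$. It does not cross its own translate, so its shadow has length at most $\ell$. Hence $\sinh d(\tau,L)\ge1/\sinh(\ell/2)$, and $d(\tau,L)>w$.

Suppose that $\tau$ crosses $L$. Then $\tau\cap(\Pi\setminus\Pi_w)$ is a ray that moves away from $L$, starting from a point $x$ at distance $w$. This ray lies beyond the line through $x$ whose distance from $L$ is $w$. That line has a shadow of length $2\ell$, centered at the shadow of $x$. The shadow of the ray lies in one half of this interval.
\end{proof}

In particular the lifts of $B$ miss $\Pi_w$, so $\Pi_w$ projects to an annulus in the crown. Let $U(B)$ be the open set obtained from $\Sigma(B)$ by deleting these annuli, one for each crown. They are collars of the boundary circles of the metric completion of $\Sigma(B)$, so $U(B)$ depends only on $\Sigma(B)$. Lemma \ref{rim lemma} has two further consequences.
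\begin{enumerate}[(U1)]
\item Every arc contained in $\Sigma(B)$ is contained in $U(B)$.
\item Let $\alpha$ be an arc. Every point of $\alpha$ on the frontier of $U(B)$ is an endpoint of a component of $\alpha\cap U(B)$. Between any two such components, $\alpha$ crosses $\partial B$.
\end{enumerate}

\begin{lemma}
\label{counting lemma}
Let $B$ and $B'$ be compatible arc systems. Let $\sigma\subset U(B)$ be a subinterval of an arc, and suppose that $\sigma$ crosses $B$ exactly $k$ times. Then $\sigma$ crosses $B'\cup\partial B'$ at most $19n(k+1)$ times.
\end{lemma}

\begin{proof}
If $\sigma$ lies in an arc of $B$, this follows from \eqref{twice}. Otherwise $B$ cuts $\sigma$ into $k+1$ pieces, each contained in a tile of $B$.

Call a component of the intersection of $B'\cup\partial B'$ with a tile of $B$ a \emph{chord}. No chord is closed, and no chord has both ends on the closed side of a crown. So each chord contains an end of an arc of $B'$, or ends at a crossing of $\partial B'$ with $B$. There are at most $2n$ such ends and, by \eqref{twice}, at most $2n$ such crossings. Hence there are at most $6n$ chords.

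We claim that a piece of $\sigma$ crosses a chord at most three times. In a polygon they cross at most once. In a crown, lift the piece and the part of the chord in $U(B)$. Both lifts have shadows of length at most $\ell$, by Lemma \ref{rim lemma}. So at most three translates of the second lift meet the first, and each crosses it at most once. In a punctured polygon, put the puncture at $\infty$ with stabilizer generated by $x\mapsto x+1$. Both lifts have horizontal extent at most $1$, and the same argument applies.

There are thus at most $18n(k+1)$ crossings inside tiles, and at most $k$ on $B$.
\end{proof}

We will use the following result of Matou\v{s}ek, Sedgwick, Tancer, and Wagner \cite{mstw}. It is important that the bound does not depend on the surface.

\begin{untangling}
There is an absolute constant $C_0$ with the following property. Let $Y$ be a compact surface with boundary, orientable or not. Suppose we are given two families of properly embedded intervals in $Y$, with $k$ members in all, such that each family is pairwise disjoint. Then there is a homeomorphism of $Y$, fixing $\partial Y$ pointwise, that carries the first family to one that meets the second in at most $C_0k^4$ points.
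\end{untangling}

For disconnected $Y$, the statement follows by treating one component at a time.

\begin{prop}
\label{untangle prop}
Let $H$ be a graph on $\{1,\ldots,m\}$. Let $(B_b)$ and $(B_b')$ be $H$-compatible families with $\Sigma(B_b)=\Sigma(B'_b)$ and $V(B_b)=V(B_b')$ for all $b$. There are compactly supported homeomorphisms $\varphi_1,\ldots,\varphi_m$ of $X$ with the following properties.
\begin{enumerate}
\item If $bc$ is an edge of $H$, and $\alpha\subset\Sigma(B_b)$ and $\beta\subset\Sigma(B_c)$ are compatible arcs, then $(\varphi_b)_*\alpha$ and $(\varphi_c)_*\beta$ are compatible.
\item For all $b$ we have $|(\varphi_b)_*B_b|_{B_b'}\le M$, where $M=2^{O(m\log(mn))}$ depends only on $m$ and $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $U_b=U(B_b)=U(B_b')$.

\smallskip
\emph{Step 1: chambers.}
Let $A$ be a nonempty set of vertices that spans a connected subgraph of $H$. Let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$. The \emph{chamber} of $A$ is the open set
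\[
Z_A=\bigcap_{a\in A}U_a\ \setminus\bigcup_{d\in N(A)}\overline{U_d}.
\]
For $x\in U_b$, let $A_b(x)$ be the component containing $b$ of the subgraph of $H$ induced on $\{a:x\in U_a\}$. If $b\in A$ and $x\in Z_A$, then $A=A_b(x)$. So the chambers $Z_A$ with $b\in A$ are pairwise disjoint subsets of $U_b$.

In Step 3 we will choose a compactly supported homeomorphism $\psi_A$ of each $Z_A$. Define $\varphi_b$ to be $\psi_A$ on $Z_A$ for every $A$ containing $b$, and the identity elsewhere.

Property (1) holds for any such choice. Let $bc$ be an edge of $H$. A chamber $Z_A$ with $b\in A$ is contained in $U_c$ if $c\in A$, and is disjoint from $U_c$ otherwise. The same holds with $b$ and $c$ exchanged. It follows that $\varphi_b$ and $\varphi_c$ both preserve each of $U_b$ and $U_c$, and that they agree on $U_b\cap U_c$. By (U1) we have $\alpha\subset U_b$ and $\beta\subset U_c$. If $\alpha=\beta$, then $\varphi_b(\alpha)=\varphi_c(\beta)$. If $\alpha$ and $\beta$ are disjoint, then so are $\varphi_b(\alpha)$ and $\varphi_c(\beta)$, because a common point would lie in $U_b\cap U_c$ and have the same preimage under both maps.

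\smallskip
\emph{Step 2: counting along paths.}
Fix $b$ and $\beta\in B_b$. For a simple path $\pi=(b_0,\ldots,b_r)$ in $H$ with $b_0=b$, put
\[
\beta_\pi=\beta\cap U_{b_0}\cap\cdots\cap U_{b_r}.
\]
Let $W(\pi)$ be the number of components of $\beta_\pi$ plus the number of crossings of $\beta_\pi$ with $B_{b_r}$. We claim that $W(\pi)\le(20n)^r$.

For $r=0$ we have $W(\pi)=1$. Suppose that $\pi$ is extended by a vertex $c$, and let $\sigma$ be a component of $\beta_\pi$ that crosses $B_{b_r}$ exactly $k$ times. It contributes $k+1$ to $W(\pi)$. By Lemma \ref{counting lemma}, it crosses $B_c\cup\partial B_c$ at most $19n(k+1)$ times. By (U2), the number of components of $\sigma\cap U_c$ exceeds the number of crossings with $\partial B_c$ by at most one. So $\sigma$ contributes at most $20n(k+1)$ to the extended path, and the claim follows.

Put $Q=2(20mn)^m$. Summing over all simple paths that start at $b$ gives
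\begin{equation}
\label{path sum}
\sum_\pi W(\pi)\le\sum_{r=0}^{m-1}(20mn)^r\le Q/2 .
\end{equation}
We draw two conclusions.
\begin{enumerate}[(a)]
\item At most $Q$ points of $\beta$ lie outside the chambers $Z_A$ with $b\in A$.
\item There are at most $Q$ points $x$ at which $\beta$ crosses an arc of some $B_c$ with $c\in A_b(x)$.
\end{enumerate}
Indeed, a point $x$ as in (a) lies on the frontier of $U_d$ for some $d\in N(A_b(x))$. Take a simple path $\pi$ from $b$ to $d$ whose other vertices are in $A_b(x)$. By (U2), $x$ is an endpoint of a component of $\beta_\pi$. For a point $x$ as in (b), take a simple path $\pi$ from $b$ to $c$ in $A_b(x)$. Then $x$ is a crossing of $\beta_\pi$ with $B_c$. Both counts now follow from \eqref{path sum}.

The same conclusions hold with every $B_c$ replaced by $B_c'$.

\smallskip
\emph{Step 3: untangling in a chamber.}
Fix $A$, and put $\cB=\bigcup_{b\in A}B_b$ and $\cB'=\bigcup_{b\in A}B_b'$. These two sets contain at most $2mn$ arcs in all. Call a point of $Z_A$ \emph{special} if two arcs of $\cB$ cross there, or two arcs of $\cB'$ cross there. By (b), there are at most $2mnQ\le Q^2$ special points.

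Delete from $Z_A$ the special points and the arcs that belong to both $\cB$ and $\cB'$. What remains of $\cB$ is a family of disjoint open intervals, which we call red. What remains of $\cB'$ is another such family, which we call blue. By (a), each arc meets $Z_A$ in at most $Q+1$ intervals, and these are cut further only at special points. So the total number of red and blue intervals is at most
\[
2mn\,(Q+1+Q^2)\le Q^3 .
\]

There are finitely many crossings between red and blue intervals. In each interval choose a compact segment that contains all of its crossings in its interior. Let $Y_A\subset Z_A$ be a thin compact regular neighborhood of the union of these segments. We take it thin enough to miss the deleted points and arcs, and to meet each red or blue interval in one properly embedded interval.

The Untangling Theorem gives a homeomorphism of $Y_A$, fixing its boundary, after which the red intervals meet the blue ones in at most $C_0Q^{12}$ points. Extend it by the identity to obtain $\psi_A$.

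\smallskip
\emph{Step 4: the estimate.}
Let $\beta\in B_b$. If also $\beta\in B_b'$, then $\beta$ was deleted from every chamber $Z_A$ with $b\in A$. So $\varphi_b$ fixes $\beta$, and $|(\varphi_b)_*\beta|_{B_b'}=1$.

Otherwise we count the points of $\varphi_b(\beta)\cap B_b'$. By (a), at most $Q$ of them lie outside the chambers $Z_A$ with $b\in A$, and $\varphi_b(\beta)$ meets at most $Q+1$ of these chambers. In each chamber, the points outside $Y_A$ are special, and there are at most $C_0Q^{12}$ points in $Y_A$. Therefore
\[
i\big((\varphi_b)_*\beta,B_b'\big)\le Q+(Q+1)(Q^2+C_0Q^{12}).
\]
The line $\varphi_b(\beta)$ lies in $\Sigma(B_b')$ and has its endpoints in $V(B_b)=V(B_b')$. Its straightening is then disjoint from $\partial B_b'$, so it also lies in $\Sigma(B_b')$. Lemma \ref{support lemma}(2) now gives property (2).
\end{proof}

\section{Proofs of Theorems \ref{main thm} and \ref{arc thm}}
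\label{proofs}

\begin{proof}[Proof of Theorem \ref{arc thm}]
Let $H$ be the graph in which $b$ and $c$ are adjacent when $a_b$ and $a_c$ are compatible. Take the arc systems $B_b(t)$ from Lemma \ref{surgery lemma}. For each $t$ they form an $H$-compatible family.

Call the step from $t$ to $t+1$ \emph{essential} if it changes $\Sigma(B_b(t))$ or $V(B_b(t))$ for some $b$. By Lemma \ref{chain lemma}, there are at most $3mn$ essential steps. So we can choose times
\[
0=t_0<t_1<\cdots<t_k=N
\]
such that each interval $[t_j,t_{j+1}]$ is either a single essential step or contains no essential step. There are at most $3mn$ intervals of the first kind and at most $3mn+1$ of the second.

We construct arcs $a_b^j$ and numbers $L_j$ by induction on $j$. The arcs $a_1^j,\ldots,a_m^j$ will be $H$-compatible, $a_b^j$ will have the same endpoints as $a_b$, and we will have
\[
|a_b^j|_{B_b(t_j)}\le L_j\qquad\text{for all }b.
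\]
Start with $a_b^0=a_b$ and $L_0=1$.

If $[t_j,t_{j+1}]$ is an essential step, put $a_b^{j+1}=a_b^j$. By \eqref{submult} and Lemma \ref{surgery lemma}(2), we may take $L_{j+1}=2L_j$.

Otherwise apply Proposition \ref{untangle prop} to $B_b=B_b(t_j)$ and $B_b'=B_b(t_{j+1})$, and put $a_b^{j+1}=(\varphi_b)_*a_b^j$. The endpoints are unchanged because $\varphi_b$ has compact support. By Lemma \ref{support lemma}(1) we have $a_b^j\subset\Sigma(B_b)$, so the new arcs are $H$-compatible. By \eqref{submult},
\[
|a_b^{j+1}|_{B_b'}\le|(\varphi_b)_*a_b^j|_{(\varphi_b)_*B_b}\;|(\varphi_b)_*B_b|_{B_b'}\le L_jM,
\]
so we may take $L_{j+1}=ML_j$.

Finally put $a_b'=a_b^k$. Since $B_b(N)\subset T$, Lemma \ref{length lemma} gives
\[
i(a_b',T)\le 2nL_k\le 2n\cdot2^{3mn}M^{3mn+1}=2^{O(m^2n\log(mn))}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We may discard isolated vertices, so that $G$ has at most $2m$ vertices. Using one handle for each edge, $G$ embeds in the orientable surface of genus $m$. It therefore embeds in every surface of Euler genus greater than $2m$, and we may assume that $S$ has Euler genus at most $2m$.

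Take a weak realization, and let $P$ consist of its vertices together with three points off the drawing. Then $X=S\setminus P$ is hyperbolic and $n\le12m+3$. Each edge joins distinct punctures, so it has a straightening. Apply Theorem \ref{arc thm} to these straightenings and any ideal triangulation $T$.

The resulting arcs are distinct, because $G$ is simple and the endpoints are preserved. Hence those that correspond to a pair outside $R$ are disjoint, and we have a new weak realization. Each arc is cut by $T$ into $2^{O(m^3\log m)}$ geodesic segments, and two segments in an ideal triangle cross at most once. After a small perturbation to remove multiple points, the total number of crossings is $2^{O(m^3\log m)}$.
\end{proof}

\section{Certificates and hardness}
\label{complexity}

It remains to prove Theorem \ref{np thm}. As in the planar case \cite{sss1}, a singly exponential bound lets us write the edges down in binary normal coordinates.

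To check such a certificate we use the orbit-counting algorithm of Agol, Hass, and Thurston \cite{aht}. Its input is a list of $k$ isometries between subintervals of $\{1,\ldots,N\}$. It computes the number of orbits of the equivalence relation they generate, in time polynomial in $k$ and $\log N$. When there are boundedly many orbits, its weighted version computes, also in polynomial time, the number of points of each orbit in any given subinterval.

\begin{lemma}
\label{membership}
Weak realizability is in $\NP$, with the surface part of the input.
\end{lemma}

\begin{proof}
As in the proof of Theorem \ref{main thm}, we may assume that $G$ has no isolated vertices and that $S$ has Euler genus at most $2m$. Construct, in polynomial time, an ideal triangulation $T$ of $S\setminus P$, where $P$ is identified with the vertex set of $G$ together with three more points. Any weak realization can be moved by a homeomorphism so that its vertices are the prescribed points.

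An arc that is not an edge of $T$ is cut by $T$ into segments. Each segment joins two sides of a triangle, or joins a corner to the opposite side. The \emph{vector} of the arc records the number of segments of each of these six types in each triangle. A vector is realized by a disjoint family of arcs and closed curves exactly when the counts match along the edges of $T$ and no triangle contains two types that must cross. In that case it determines the family up to isotopy.

The crossings of this family with $T$ form a list of points, and the segments joining two sides define at most three interval isometries for each triangle. The orbits are the components of the family. So we can count the components in polynomial time and, if there are at most two, compute their vectors.

The certificate assigns to each edge of $G$ either an edge of $T$ or a vector written in binary. The verifier checks that each of these is a single arc with the correct endpoints. For each pair outside $R$, it checks that the sum of the two vectors is realized by a family with two components, and that these components have the two given vectors. If one member of the pair is an edge of $T$, it checks instead that the other does not cross that edge.

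If the checks succeed, then each pair outside $R$ has disjoint representatives, so the straightenings form a weak realization. Conversely, if a weak realization exists, Theorem \ref{arc thm} supplies a valid certificate whose entries have $O(m^3\log m)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{np thm}]
The proof of Corollary \ref{string cor} reduces the recognition of string graphs on $S$ to weak realizability on $S$. By Lemma \ref{membership}, both problems are in $\NP$, and it suffices to show that the first is $\NP$-hard for fixed $S$.

Write $S$ as a connected sum of $k$ tori or of $k$ projective planes, with $k=0$ for the sphere. Let $K$ be the graph obtained from $K_5$ by subdividing every edge once. It is not a string graph in the plane \cite{sinden,eet}. It is a string graph on the one-holed torus and on the M\"obius band, since $K_5$ embeds in both. Given a graph $G$, let $G^+$ be the disjoint union of $G$ and $k$ copies of $K$.

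If $G$ is a string graph in the plane, then $G^+$ is a string graph on $S$. Conversely, take a representation of $G^+$ on $S$. The components of $G^+$ are represented in pairwise disjoint connected subsurfaces, and the Euler genera of these subsurfaces sum to at most that of $S$. The $k$ subsurfaces that carry copies of $K$ are not planar, so they already account for the whole Euler genus. Hence every component of $G$ is represented in a planar subsurface, and $G$ is a string graph in the plane. Hardness now follows from the planar case \cite{kra}.
\end{proof}

\begin{remark}
\label{lower bound}
The last argument turns a representation of $G^+$ on $S$ into a representation of $G$ in the plane without adding intersection points. Applied to the graphs of \cite{km}, it shows that on every fixed surface there are string graphs that need exponentially many intersections. So the bound in Corollary \ref{string cor} is best possible up to the polynomial in the exponent.
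\end{remark}

\end{document}
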